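# Optimal rates for multivariate quantiles under partial orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belloni and Winkler defined partial quantiles for a random element of a partially ordered set and bounded the error with which they can be estimated. In regular problems their uniform bound is $n^{-1/4}$. We improve their theorem for arbitrary partial orders and prove matching minimax lower bounds. The improvement rests on a consequence of transitivity: the local fluctuations of the estimated constraints are controlled by those of the criterion.

For every proper convex cone order on $\mathbb R^d$, $d\ge2$, the optimal rate under quadratic identification is $(\log n/n)^{1/3}$ uniformly over an interval of quantile indices and $n^{-1/3}$ at a single index. The original estimator attains both. We also derive its asymptotic distribution.

## 1. Introduction

A partial order is enough structure to define quantiles. Belloni and Winkler [1] consider the points that divide the probability mass comparable with them in the proportions $\tau$ and $1-\tau$. Among these, a $\tau$-partial quantile point is one that is comparable with the most mass. Their estimator solves the sample version of this constrained maximization problem.

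The main estimation result of [1], Theorem 2, bounds the error by the larger of two terms. One is the usual rate of an $M$-estimator. The other is a price for estimating the constraints, and it typically dominates: for the uniform distribution on the unit square it gives $n^{-1/4}$, except at the median. We know of no later improvement and of no lower bound. The closest related work concerns minimum volume sets, which also involve an estimated constraint. There, cube root asymptotics were obtained by Kim and Pollard [7] for the shorth, by Davies [5] for ellipsoids, and by Berthet and Einmahl [2] for classes of convex sets. Those arguments rely on Euclidean structure.

The constraints are estimated with an error of order $n^{-1/2}$, and the analysis in [1] charges all of it to the criterion. Most of this error is shared by neighboring points and should cancel when they are compared. The difficulty is that the conditions of [1] give local control of the criterion only. We show that, for a partial order, the required local control of the constraints follows.

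We make three contributions. First, we improve the rate in the general setting. Let $\alpha$, $\gamma\le1$ and $\kappa$ be the exponents of identification, continuity and empirical fluctuation in [1]. With a data-driven slack in the constraints, their bound $n^{-\gamma/(2\alpha)}$ becomes
$$
n^{-1/2}\vee n^{-1/\{2(\alpha+1-\gamma-\kappa)\}}.
$$
When $\gamma=1$, as for cone orders, we also treat the estimator of [1] without modification.

Second, we prove that this rate is minimax optimal for $2\kappa\le\gamma\le1\le\alpha$. We also determine the minimax rate, including its logarithm, for each proper cone order when $\alpha=2$.

Third, we obtain the limit law of the estimated partial quantile point under a cone order. Proofs are in the appendices.

## 2. Partial quantiles

In this section we recall the definitions and establish three properties that hold for every partial order.

### 2.1. Definitions

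Let $P$ be a distribution on a partially ordered set $(\mathcal S,\preceq)$, and let $\mathbb P_n$ be the empirical measure of $n\ge2$ independent draws. We assume that the relation $\preceq$ is measurable in $\mathcal S^2$ and that the suprema below are measurable. Write
$$
x^\downarrow=\{w:w\preceq x\},\qquad x^\uparrow=\{w:w\succeq x\},\qquad \mathcal C(x)=x^\downarrow\cup x^\uparrow .
$$
The probabilities of these sets are $F(x)$, $G(x)$ and $p(x)$, and hats denote their empirical versions.

**Definition 1** ([1]). The $\tau$-partial quantile surface is
$$
\mathcal Q(\tau)=\{x: p(x)>0,\ F(x)\ge\tau p(x),\ G(x)\ge(1-\tau)p(x)\}.
$$
The maximizers of $p$ on $\mathcal Q(\tau)$ are the $\tau$-partial quantile points $x_\tau$. They form the set $\mathcal Q^*(\tau)$, and the maximum is $p_\tau$.

To accommodate atoms we use *split points* $\xi=(x,\theta)\in\mathcal S\times[0,1]$. We write $(x,\theta)\preceq(x',\theta')$ if $x\prec x'$, or if $x=x'$ and $\theta\le\theta'$. Put
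$$
f_\xi(w)=1\{w\prec x\}+\theta1\{w=x\},\qquad g^\tau_\xi=f_\xi-\tau1_{\mathcal C(x)} .
$$
When $p(x)>0$, the *index* of $\xi$ is $t=Pf_\xi/p(x)$, so that
$$
Pg_\xi^\tau=(t-\tau)p(x).\tag{2.1}
$$
A point $x$ lies in $\mathcal Q(t)$ exactly when some split point over $x$ has index $t$.

### 2.2. Structural properties

**Proposition 1** (Incomparability). *Let $\tau\in(0,1)$.*

(i) *If $\xi\preceq\xi'$, then $g^\tau_\xi\le g^\tau_{\xi'}$.*

(ii) *If $x,x'\in\mathcal Q(\tau)$ and $p(x)\ne p(x')$, then $x$ and $x'$ are incomparable.*

The lower sets of two incomparable points differ only where their comparison sets differ. The next result turns this observation into a maximal inequality, with no entropy condition.

**Proposition 2** (Transfer). *Let $\Pi$ be a set of pairs $(x,y)$ with $|p(x)-p(y)|\le1/2$. Define*
$$
\Omega(\Pi)=\sup_{(x,y)\in\Pi}\big|(\mathbb P_n-P)(1_{\mathcal C(x)}-1_{\mathcal C(y)})\big|,
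$$
$$
W(\Pi)=\sup_{(x,y)\in\Pi,\ \theta\in[0,1]}\big|(\mathbb P_n-P)1_{\mathcal C(x)\setminus\mathcal C(y)}\big|\vee\big|(\mathbb P_n-P)(f_{(x,\theta)}1_{\mathcal C(y)^c})\big| .
$$
*Then $E\,W(\Pi)\le40\,E\,\Omega(\Pi)$.*

For comparable points we need a bound on the order intervals $[\xi,\xi']=\{\zeta:\xi\preceq\zeta\preceq\xi'\}$. Let $\bar P$ and $\bar{\mathbb P}_n$ be the products of $P$ and $\mathbb P_n$ with Lebesgue measure on $[0,1]$.

**Proposition 3** (Order intervals). *With probability at least $1-1/n$, every chain $\xi_0\preceq\xi_1\preceq\xi_2\preceq\xi_3$ satisfies*
$$
\bar{\mathbb P}_n[\xi_0,\xi_3]\ge\frac12\min_{1\le j\le3}\bar P[\xi_{j-1},\xi_j]-\frac{12\log n}{n}.
$$

## 3. Estimation of partial quantiles

We write $a\lesssim b$ for $a=O(b)$ and $a\lesssim_Pb$ for $a=O_P(b)$. The distribution $P$ may change with $n$, provided the constants below do not. Our upper bounds are therefore uniform over classes of distributions.

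### 3.1. Assumptions

Fix a metric $d(\cdot,\cdot)$ on $\mathcal S$, a compact set $\mathcal U\subset(0,1)$, and a neighborhood $J=\mathcal U+[-\delta_0,\delta_0]\subset[\tau_0,1-\tau_0]$, where $\delta_0,\tau_0>0$. We assume that $\mathcal Q^*(t)\ne\varnothing$ and $p_t\ge\wp>0$ for $t\in J$.

Let $b=\tau_0\wp/2$. Call $x$ *central* if $F(x)\wedge G(x)\ge b$ or $\hat F(x)\wedge\hat G(x)\ge b$. All points of $\mathcal Q^*(t)$, $t\in J$, are central.

**E.1.** *Random sampling.* The observations are i.i.d. with distribution $P$.

**E.2.** *Regular partial order.* For some $v=v_n\ge1$,
$$
\sup_{x\text{ central}}|\hat F(x)-F(x)|\vee|\hat G(x)-G(x)|\vee|\hat p(x)-p(x)|\lesssim_P\sqrt{v/n}.
$$

**E.3.** *Identification.* There are $c_0>0$ and $\alpha\ge1$ such that, for $t\in J$ and $x\in\mathcal Q(t)$,
$$
p_t-p(x)\ge c_0\{1\wedge d(x,\mathcal Q^*(t))\}^\alpha .
$$

**E.4.** *Continuity.* There are $L>0$ and $\gamma\in(0,1]$ such that, for $\tau\in\mathcal U$ and $|t-\tau|\le\delta_0$:

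(i) $|p_t-p_\tau|\le L|t-\tau|^\gamma$;

(ii) the Hausdorff distance between $\mathcal Q^*(t)$ and $\mathcal Q^*(\tau)$ is at most $L|t-\tau|$.

**E.5.** *Local empirical error.* For $0<r\le1$,
$$
E\sup_{\tau\in\mathcal U}\ \sup_{z\in\mathcal Q^*(\tau)}\ \sup_{d(y,z)\le r}|(\hat p-p)(y)-(\hat p-p)(z)|\le\phi_n(r)/\sqrt n,
$$
where $\phi_n(r)/r^\kappa$ is nonincreasing for some $\kappa\in[0,\alpha)$.

**Comment 3.1.** These are the conditions of [1, Theorem 2], in the form in which its proof uses them. That proof applies E.3 at the index of the estimator, which may lie outside $\mathcal U$. It uses E.4(ii) in both directions, and it takes $p$ to be bounded below at the estimator. Our E.2 follows from condition (3.3) of [1]. It also follows from E.2 of [1] together with uniform consistency of $\hat p$. We state E.5 in expectation, as in [13, Theorem 3.2.5], on which [1] relies. An exponent $\gamma>1$ in E.4(i) can be replaced by $1$.

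### 3.2. Rate for partial quantile points

The amount by which $x$ violates the sample constraints is
$$
\hat V_\tau(x)=\max\{\tau\hat p(x)-\hat F(x),\ (1-\tau)\hat p(x)-\hat G(x),\ 0\}=\min_{\theta\in[0,1]}|\mathbb P_ng^\tau_{(x,\theta)}|.\tag{3.1}
$$
The estimator of [1], with slack $\epsilon_n\ge0$, is
$$
\hat x_\tau\in\arg\max\{\hat p(x):\hat V_\tau(x)\le\epsilon_n\}.\tag{3.2}
$$
For fixed $\wp$, Theorem 2 of [1] bounds its uniform error by
$$
u_n^{1\wedge(\gamma/\alpha)}\vee r_n^{-1},\qquad\text{where } u_n=\sqrt{v/n}+\epsilon_n\ \text{ and }\ r_n^\alpha\phi_n(1/r_n)\le\sqrt n.\tag{3.3}
$$
We first let a quadratic penalty choose the slack:
$$
\tilde x_\tau\in\arg\max_{x\in\mathcal S}\{\hat p(x)-\lambda_n\hat V_\tau(x)^2\}.\tag{3.4}
$$
The maximum exists because the criterion takes finitely many values. The point $\tilde x_\tau$ solves (3.2) with slack $\hat V_\tau(\tilde x_\tau)$. All results hold for any choice of maximizers.

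**Theorem 1** (Uniform rate). *Assume E.1–E.5. Let $\sqrt{v/n}\lesssim\delta_n\le\rho_n\to0$ satisfy*
$$
\delta_n^{\gamma-1}\phi_n(\rho_n)\lesssim\sqrt n\,\rho_n^\alpha ,
$$
*and take $\lambda_n=\delta_n^{\gamma-2}$. Then*
$$
\sup_{\tau\in\mathcal U}d(\tilde x_\tau,\mathcal Q^*(\tau))\lesssim_P\rho_n .
$$

When $\gamma=1$, the choice $\lambda_n=\sqrt{n/v}$ gives the rate $\sqrt{v/n}\vee r_n^{-1}$ without knowledge of $\alpha$ or $\phi_n$. The exponent $\gamma/\alpha$ in (3.3) has disappeared.

For general $\gamma$, suppose that $v$ is bounded and $\phi_n(r)=Lr^\kappa$. Taking $\delta_n=\rho_n$ gives the rate
$$
\rho_n^*=n^{-1/2}\vee n^{-1/\{2(\alpha+1-\gamma-\kappa)\}}.\tag{3.5}
$$
The bound (3.3) is then at best $n^{-\gamma/(2\alpha)}$. The two agree if $\gamma=1$ and either $\kappa=0$ or $\alpha=1$. In every other case (3.5) is smaller by a power of $n$.

We next consider the slacks proposed in [1]. As in the proof given there, we use paths of partial quantile points.

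**E.4′.** *Lipschitz paths.* On each connected component of $J$, the function $t\mapsto p_t$ is $L$-Lipschitz, and every $z\in\mathcal Q^*(t)$ lies on an $L$-Lipschitz path $s\mapsto z_s\in\mathcal Q^*(s)$ with $z_t=z$.

This implies E.4 with $\gamma=1$. The slack must cover either the jumps of the sample functions or the violations at the true quantile points. Define
$$
\epsilon_n^D=2\sup_{t\in J}\sup_{z\in\mathcal Q^*(t)}\limsup_{x\to z}\,|\hat F(x)-\hat F(z)|\vee|\hat G(x)-\hat G(z)|\vee|\hat p(x)-\hat p(z)|,
$$
$$
\epsilon_n^Q=\sup_{t\in J}\sup_{z\in\mathcal Q^*(t)}\hat V_t(z).
$$
The first quantity is that of [1, Comment 3.1], taken over $J$. The second is $O_P(\sqrt{v/n})$ by E.2. If $P$ has no point masses, it is at most the quantity $\epsilon_n^{D'}$ of [1].

**Theorem 2** (Uniform rate for the original estimator). *Assume E.1–E.3, E.4′ and E.5, and let $\epsilon_n\ge\epsilon_n^D\wedge\epsilon_n^Q$. Suppose that $\rho_n\to0$,*
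$$
\sqrt{v/n}+\epsilon_n\lesssim_P\rho_n\qquad\text{and}\qquad\frac{\phi_n(\rho_n)}{\sqrt n}+\frac{\log n}n\lesssim\rho_n^\alpha .
$$
*Then $\sup_{\tau\in\mathcal U}d(\hat x_\tau,\mathcal Q^*(\tau))\lesssim_P\rho_n$.*

Thus the term $u_n^{1/\alpha}$ in (3.3) is replaced by $u_n\vee(\log n/n)^{1/\alpha}$.

### 3.3. Optimality

**Theorem 3** (Minimax lower bound). *Let $\mathcal U=\{\tau\}$, $0<\gamma\le1\le\alpha$ and $0\le\kappa\le\gamma/2$. There are a partially ordered metric space, a constant $c>0$, and distributions $P_n^+,P_n^-$ satisfying E.1–E.5 with $v=1$ and $\phi_n(r)=Lr^\kappa$, such that for all large $n$ every estimator $\check x$ satisfies*
$$
\max_{P\in\{P_n^+,P_n^-\}}P^n\{d(\check x,\mathcal Q^*(\tau))\ge c\rho_n^*\}\ge1/4 .
$$

**Comment 3.2.** For $\kappa\le1/2$, the restriction $\gamma\ge2\kappa$ is natural. Suppose that one distribution satisfies E.5 with $\phi_n(r)=Lr^\kappa$ at every sample size. For $y,z$ as in E.5, the central limit theorem shows that $u=1_{\mathcal C(y)}-1_{\mathcal C(z)}$ has variance $O(d(y,z)^{2\kappa})$. Since $u$ is integer valued, this variance is at least $|Pu|(1-|Pu|)$. Hence E.4(ii) already gives $|p_t-p_\tau|\lesssim|t-\tau|^{2\kappa}$.

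If $\kappa>1/2$, this forces $p_t$ to have zero derivative throughout $\mathcal U$. Theorem 1 applies in that case too, but we do not claim that it is optimal there.

## 4. Convex cone orders

We now specialize to the main example of [1]. Let $\mathcal S=\mathbb R^d$, $d\ge2$, with the Euclidean metric. Let $x\preceq y$ mean $y-x\in K$, where $K$ is a closed convex cone with nonempty interior that contains no line. Fix $e$ such that $K$ contains the unit ball centered at $e$.

### 4.1. Optimal rates

Let $\mathcal P_K(\alpha)$ be the class of distributions for which $F$ and $G$ are $L$-Lipschitz, $P(\|X\|>L)\le b/2$, and E.3 and E.4(ii) hold. The constants, including $\wp$, are fixed.

**Lemma 1.** *On $\mathcal P_K(\alpha)$, E.2 holds with $v=1$, E.4(i) holds with $\gamma=1$, and E.5 holds with*
$$
\phi_n(r)=C\{\sqrt{r\log(2/r)}+n^{-1/2}\log(2/r)\}.
$$
*If $\mathcal U=\{\tau\}$ and $x_\tau$ is unique, the logarithms can be omitted.*

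Substituting into Theorems 1 and 2 gives the following rates.

**Corollary 1.** *Take $\lambda_n=\sqrt n$. Uniformly over $\mathcal P_K(\alpha)$,*
$$
\sup_{\tau\in\mathcal U}d(\tilde x_\tau,\mathcal Q^*(\tau))\lesssim_Pn^{-1/2}\vee(\log n/n)^{1/(2\alpha-1)}.
$$
*If $\mathcal U=\{\tau\}$ and $x_\tau$ is unique, the logarithm can be omitted. Under E.4′, the same bounds hold for $\hat x_\tau$ whenever $\epsilon_n^D\wedge\epsilon_n^Q\le\epsilon_n\lesssim_Pn^{-1/2}$.*

The regular case is $\alpha=2$. The next lemma gives primitive conditions for it.

**Lemma 2.** *Suppose that $F$ and $G$ are continuous and that $p_t\ge\wp$ on $J$. Suppose also that, for some $\mu>0$, the following hold on a convex set $I\supset\{F\wedge G\ge b\}$: the functions $\log F$ and $\log G$ are $C^2$, their first two derivatives are bounded by $1/\mu$, their Hessians have eigenvalues at most $-\mu$, and $\partial_e\log(F/G)\ge\mu$.*

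*Then $x_t$ is unique and continuously differentiable in $t\in J$. Moreover, E.3 holds with $\alpha=2$ and E.4′ holds, with constants depending only on $\mu,\wp,\tau_0$ and $e$.*

In the regular case, neither rate in Corollary 1 can be improved for any cone.

**Theorem 4** (Minimax lower bound for every cone). *Suppose that $\mathcal U$ contains a nondegenerate interval. For suitable constants in the definition of $\mathcal P_K(2)$, there is $c>0$ such that for all large $n$ every estimator $(\check x_\tau)$ satisfies*
$$
\sup_{P\in\mathcal P_K(2)}P^n\Big\{\sup_{\tau\in\mathcal U}d(\check x_\tau,\mathcal Q^*(\tau))\ge c(\log n/n)^{1/3}\Big\}\ge1/4 .
$$
*For $\mathcal U=\{\tau\}$ the same holds with $cn^{-1/3}$. Both statements remain true within the subclass that satisfies the conditions of Lemma 2 and has smooth positive densities with uniformly bounded gradients.*

### 4.2. Asymptotic distribution

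Fix $P\in\mathcal P_K(2)$ with $\mathcal U=\{\tau\}$ and $x_\tau$ unique. Suppose that $F$ and $G$ are $C^2$ near $x_\tau$, with $a_1=-\partial_eG(x_\tau)>0$ and $a_2=\partial_eF(x_\tau)>0$. Put
$$
m_x=a_11_{x^\downarrow}+a_21_{x^\uparrow},\qquad A=-\nabla^2(a_1F+a_2G)(x_\tau),\qquad T=\nabla F(x_\tau)^\perp .
$$
As in [7], assume that
$$
\Sigma(u,u')=\lim_{r\downarrow0}r^{-1}P(m_{x_\tau+ru}-m_{x_\tau+ru'})^2
$$
exists and is positive for $u\ne u'$. Let $Z$ be a continuous centered Gaussian process with $Z(0)=0$ and $E\{Z(u)-Z(u')\}^2=\Sigma(u,u')$.

**Theorem 5** (Asymptotic distribution of partial quantile points). *Under these conditions, with $\lambda_n=\sqrt n$,*
$$
n^{1/3}(\tilde x_\tau-x_\tau)\rightsquigarrow\arg\max_{u\in T}\{Z(u)-\tfrac12\langle u,Au\rangle\}.
$$
*Under E.4′, the same limit holds for $\hat x_\tau$ if $n^{-1}\vee(\epsilon_n^D\wedge\epsilon_n^Q)\le\epsilon_n\lesssim_Pn^{-1/2}$.*

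## 5. Illustrative example

**Example 1** (Unit square). Let $X$ be uniform on $[0,1]^2$ with the componentwise order. Then $F(x)=x_1x_2$ and $G(x)=(1-x_1)(1-x_2)$ on the square. By [1, Example 4],
$$
x_\tau=(q,q),\qquad q=\frac{\sqrt\tau}{\sqrt\tau+\sqrt{1-\tau}}.
$$
Lemma 2 applies with $I=[b,1-b]^2$. Almost surely no point shares a coordinate with more than two observations, so $\epsilon_n=4/n$ is admissible. Corollary 1 gives the uniform rate $(\log n/n)^{1/3}$, in place of the rate $n^{-1/4}$ in [1, Section 5.1].

With $e=(1,1)$ we have $a_1=2(1-q)$ and $a_2=2q$. On $T=\{s(1,-1):s\in\mathbb R\}$ the drift is $-2s^2$ and $\Sigma=8q(1-q)|s-s'|$. Theorem 5 and Brownian scaling give, for every $\tau\in(0,1)$,
$$
n^{1/3}(\hat x_\tau-x_\tau)\rightsquigarrow\{2q(1-q)\}^{1/3}\,\mathbb C\cdot(1,-1).
$$
Here $\mathbb C=\arg\max_s\{B(s)-s^2\}$, for a two-sided Brownian motion $B$, has Chernoff's distribution [4].

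## 6. Conclusions

When $p_\tau$ is Lipschitz, estimating the partial quantile surface adds only a term of order $\sqrt{v/n}$ to the usual $M$-estimation rate. When $p_\tau$ is only Hölder continuous there is a further cost, which (3.5) identifies exactly in the range of Theorem 3. Two questions remain open: adaptation to an unknown $\gamma<1$, and the minimax rate in the degenerate case $\kappa>1/2$.

## Appendix A: Section 2 proofs

**Proof of Proposition 1.** (i) Let $\xi,\xi'$ lie over $x,x'$. The case $x=x'$ is clear, so let $x\prec x'$. Both functions take values in $[-\tau,1-\tau]$. On $x^\downarrow$ we have $g^\tau_{\xi'}=1-\tau$, and on $x'^{\uparrow}$ we have $g^\tau_\xi=-\tau$. Elsewhere $g^\tau_\xi\le0\le g^\tau_{\xi'}$.

(ii) Suppose that $x\prec x'$, and choose split points $\xi,\xi'$ of index $\tau$ over them. By (i) and (2.1), $g^\tau_\xi=g^\tau_{\xi'}$ almost surely. The set $\mathcal C(x)\triangle\mathcal C(x')$ contains neither $x$ nor $x'$, so exactly one of the two functions vanishes at each of its points. It is therefore a null set, and $p(x)=p(x')$. ∎

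**Proof of Proposition 2.** Extend $\preceq$ to a total order $\le$, by Szpilrajn's theorem [10]. For $(x,y)\in\Pi$ let $u=1_{\mathcal C(x)}-1_{\mathcal C(y)}$, with positive part $u_+$. Then $1_{\mathcal C(x)\setminus\mathcal C(y)}=u_+$ and
$$
f_{(x,\theta)}1_{\mathcal C(y)^c}=u_+\big[(1-\theta)1\{\cdot<x\}+\theta1\{\cdot\le x\}\big].\tag{A.1}
$$
Symmetrize $W(\Pi)$ with independent signs $\varepsilon_i$, at the cost of a factor 2 [13, Lemma 2.3.1]. Condition on the sample and relabel it in increasing order for $\le$. This step requires no measurability of $\le$.

By (A.1), each symmetrized sum is a convex combination of partial sums $\sum_{i\le k}\varepsilon_iu_+(X_i)$. Lévy's inequality in $\ell^\infty(\Pi)$ removes the maximum over $k$, and the contraction principle replaces $u_+$ by $u$. Each costs a factor 2 [8, Proposition 2.3 and Theorem 4.12]. Thus
$$
E\,W(\Pi)\le8E\sup_\Pi\Big|\frac1n\sum_i\varepsilon_iu(X_i)\Big|\le8R+\frac8{\sqrt n}\sup_\Pi|Pu|,
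$$
where $R=E\sup_\Pi|n^{-1}\sum_i\varepsilon_i\{u(X_i)-Pu\}|$.

Since $u$ is integer valued and $|Pu|\le1/2$, we have $|u-Pu|\ge|Pu|$ everywhere. Khintchine's inequality, $E|\sum\varepsilon_ia_i|\ge\|a\|_2/\sqrt2$, then gives $R\ge|Pu|/\sqrt{2n}$. Finally, $R\le2E\,\Omega(\Pi)$ by [13, Lemma 2.3.6], and $16(1+\sqrt2)<40$. ∎

**Proof of Proposition 3.** Call a pair $(\zeta,\zeta')$ of split points *bad* if $\bar P[\zeta,\zeta']\ge24\log n/n$ and $\bar{\mathbb P}_n[\zeta,\zeta']<\bar P[\zeta,\zeta']/2$. For a fixed pair, $\bar{\mathbb P}_n[\zeta,\zeta']$ is an average of independent $[0,1]$-valued variables. By the multiplicative Chernoff bound, the pair is bad with probability at most $e^{-24\log n/8}=n^{-3}$. By Fubini's theorem and Markov's inequality, with probability at least $1-1/n$ the bad pairs have $\bar P\otimes\bar P$-measure at most $n^{-2}$.

Work on this event. We may assume that the minimum in the statement is at least $24\log n/n$. Then $[\xi_0,\xi_1]\times[\xi_2,\xi_3]$ has measure greater than $n^{-2}$, so it contains a pair $(\zeta,\zeta')$ that is not bad. The result follows from $[\xi_1,\xi_2]\subset[\zeta,\zeta']\subset[\xi_0,\xi_3]$. ∎

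## Appendix B: Section 3 proofs

We begin with bounds common to Theorems 1 and 2. We drop the subscript $n$ from $\rho,\delta,\lambda,\epsilon$ and the superscript $\tau$ from $g$.

Let $\Pi_r$ consist of the pairs $(x,y)$ that satisfy $|p(x)-p(y)|\le1/2$ and lie within distance $r$ of a common point of $\bigcup_{\tau\in\mathcal U}\mathcal Q^*(\tau)$. Put $W(r)=W(\Pi_r)$. Proposition 2 and E.5 give $E\,W(r)\le80\phi_n(r)/\sqrt n$.

Fix $\kappa'\in(\kappa,\alpha)$. The usual peeling argument gives
$$
E\sup_{\rho\le r\le1/2}(r/\rho)^{-\kappa'}W(r)\le\sum_{j\ge1:\,2^j\rho\le1}2^{-(j-1)\kappa'}E\,W(2^j\rho)\lesssim\phi_n(\rho)/\sqrt n .
$$
Note also that $f_{(x,\theta)}=\theta1_{x^\downarrow}+(1-\theta)(1_{\mathcal C(x)}-1_{x^\uparrow})$, so E.2 controls $g_{(x,\theta)}$. For a large constant $M$, the following bounds therefore hold with probability as close to one as we wish:
$$
|\hat p(x)-p(x)|\vee|(\mathbb P_n-P)g_{(x,\theta)}|\le M\sqrt{v/n}\quad\text{for all central }x\text{ and all }\theta,\tau,\tag{B.1}
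$$
$$
W(r)\le M(r/\rho)^{\kappa'}\phi_n(\rho)/\sqrt n\quad\text{for all }r\in[\rho,1/2].\tag{B.2}
$$
We argue on this event, for large $n$. Constants $C$ may depend on $M$. All constants and $o(1)$ terms are uniform in $\tau\in\mathcal U$.

For split points $\xi,\xi'$ over $x,x'$, define
$$
k_{\xi,\xi'}=(g_{\xi'}-g_\xi)1_{\mathcal C(x)\triangle\mathcal C(x')}=g_{\xi'}1_{\mathcal C(x)^c}-g_\xi1_{\mathcal C(x')^c}.
$$
If $(x,x')\in\Pi_r$, then
$$
|(\mathbb P_n-P)k_{\xi,\xi'}|\le4W(r),\qquad|(\hat p-p)(x')-(\hat p-p)(x)|\le2W(r).\tag{B.3}
$$
If $x$ and $x'$ are incomparable, a point comparable with both lies strictly below both or strictly above both. In that case $g_{\xi'}-g_\xi=k_{\xi,\xi'}$.

**Proof of Theorem 1.** Fix $\tau\in\mathcal U$, and write $x=\tilde x_\tau$ and $V=\hat V_\tau(x)$.

*Step 1. Localization.* By (2.1), (3.1) and (B.1), any $x_\tau$ has $\hat V_\tau(x_\tau)\le C\delta$. Comparing $x$ with it gives
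$$
\hat p(x)-\lambda V^2\ge p_\tau-C\delta^\gamma.\tag{B.4}
$$
Hence $V\le\lambda^{-1/2}=o(1)$ and $\hat F(x)\wedge\hat G(x)\ge\tau_0\hat p(x)-V\ge b$. So $x$ is central, and $p(x)\ge\wp/2$.

Choose $\xi$ over $x$ with $|\mathbb P_ng_\xi|=V$, and let $t$ be its index. By (2.1) and (B.1), $|t-\tau|\le C(V+\delta)$. Since $p(x)\le p_t$, (B.4) and E.4(i) give $\lambda V^2\le C(V+\delta)^\gamma$. Equivalently, $(V/\delta)^2\le C(1+V/\delta)^\gamma$. It follows that
$$
V\le C\delta,\qquad|t-\tau|\le C\delta,\qquad\Delta:=p_t-p(x)\le C\delta^\gamma .
$$
Let $D=d(x,\mathcal Q^*(t))$. By E.3, $D=o(1)$ and $\Delta\ge c_0D^\alpha$. By E.4(ii), it suffices to prove $D\le C\rho$, so assume $D>\rho$.

*Step 2. Comparison on the same surface.* Choose $z\in\mathcal Q^*(t)$ with $d(x,z)\le2D$, and a split point $\zeta$ of index $t$ over $z$. By E.4(ii), $(x,z)\in\Pi_{CD}$. Put $W=W(CD)$.

Since $\Delta>0$, Proposition 1 shows that $x$ and $z$ are incomparable. Thus (2.1) and (B.3) give
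$$
|\mathbb P_n(g_\zeta-g_\xi)|\le|t-\tau|\Delta+4W.\tag{B.5}
$$
Therefore $\hat V_\tau(z)\le V+C\delta\Delta+4W$. Also $\hat V_\tau(z)\le C\delta$, by (2.1) and (B.1). The optimality of $x$ now yields
$$
\Delta-2W\le\hat p(z)-\hat p(x)\le\lambda\{\hat V_\tau(z)^2-V^2\}\le C\delta^\gamma\Delta+C\delta^{\gamma-1}W .
$$

*Step 3. Conclusion.* Since $\delta\to0$, the term $C\delta^\gamma\Delta$ can be absorbed on the left. By (B.2) and the condition on $\rho$,
$$
c_0D^\alpha\le\Delta\le C\delta^{\gamma-1}W\le C\rho^\alpha(D/\rho)^{\kappa'}.
$$
Because $\kappa'<\alpha$, this gives $D\le C\rho$. ∎

**Proof of Theorem 2.** Besides (B.1) and (B.2), we may assume that $\epsilon\le M\rho$ and that the event of Proposition 3 holds. Fix $\tau\in\mathcal U$. Call $y$ *low* if $\mathbb P_ng_{(y,1)}<-\epsilon$, and *high* if $\mathbb P_ng_{(y,0)}>\epsilon$. Each point is exactly one of low, high, or feasible for (3.2).

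*Step 1. Crossing.* Consider a path as in E.4′ and indices $s\le s'$. We claim that if $z_s$ is not high and $z_{s'}$ is not low, then $z_u$ is feasible for some $u\in[s,s']$. Suppose not, so that $z_s$ is low and $z_{s'}$ is high.

First let $\epsilon\ge\epsilon_n^D$. By connectedness, either a low point of the path is a limit of high points, or a high point is a limit of low points. At that point one of the functions
$$
\mathbb P_ng_{(\cdot,1)}=\hat F-\tau\hat p,\qquad\mathbb P_ng_{(\cdot,0)}=(1-\tau)\hat p-\hat G
$$
jumps by more than $2\epsilon$. But these jumps are at most $\epsilon_n^D$, a contradiction.

Now let $\epsilon\ge\epsilon_n^Q$, so that $\hat V_u(z_u)\le\epsilon$ for all $u$. Then $z_u$ can be low only if $u<\tau$, and high only if $u>\tau$. Hence $s<\tau<s'$. Since $z_\tau$ is feasible, this is again a contradiction.

*Step 2. Localization.* Take a path through some $x_\tau$. By (2.1) and (B.1), Step 1 applies with $s=\tau-C\rho$ and $s'=\tau+C\rho$. So the feasible set is nonempty, and $x=\hat x_\tau$ satisfies $\hat p(x)\ge p_\tau-C\rho$.

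As in the preceding proof, $x$ is central. Choose $\xi$ over $x$ with $|\mathbb P_ng_\xi|\le\epsilon$, and define $t,\Delta,D$ as there. Then $|t-\tau|\le C\rho$ and $c_0D^\alpha\le\Delta\le C\rho$. Again we may assume $D>\rho$ and choose $z$ and $\zeta$ as before.

Take a path with $z_t=z$, and set $\eta=\Delta/(6L)$. All pairs formed from $x$ and the points $z_s$, $|s-t|\le3\eta$, belong to $\Pi_{CD}$. With $W=W(CD)$, (B.5) gives
$$
|\mathbb P_ng_\zeta|\le\epsilon+R,\qquad\text{where }R=C\rho\Delta+4W .
$$
It suffices to prove
$$
\Delta\le C(W+\log n/n),\tag{B.6}
$$
since (B.2) then gives $D^\alpha\le C\rho^\alpha(D/\rho)^{\kappa'}$.

*Step 3. Moving along the path.* If $z_s$ is feasible for some $|s-t|\le3\eta$, then
$$
0\ge\hat p(z_s)-\hat p(x)\ge\Delta-3L\eta-2W=\Delta/2-2W,
$$
and (B.6) holds.

Otherwise, by Step 1, either $z_t$ and $z_{t+3\eta}$ are both low, or $z_{t-3\eta}$ and $z_t$ are both high. Set $t_0=t$ in the first case and $t_0=t-3\eta$ in the second. For $j=0,\dots,3$, let $t_j=t_0+j\eta$ and choose $\xi_j$ of index $t_j$ over $z_{t_j}$, using $\zeta$ when $t_j=t$. In both cases
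$$
\mathbb P_n(g_{\xi_3}-g_{\xi_0})\le R.\tag{B.7}
$$

*Step 4. A lower bound for the increment.* By (2.1) and E.4′,
$$
P(g_{\xi_j}-g_{\xi_{j-1}})=\eta p_{t_j}+(t_{j-1}-\tau)(p_{t_j}-p_{t_{j-1}})\ge\wp\eta/2 .
$$
Proposition 1(i) therefore excludes $\xi_j\preceq\xi_{j-1}$. Write $g_{\xi_j}-g_{\xi_{j-1}}=k_j+i_j$, where $k_j=k_{\xi_{j-1},\xi_j}$.

If the underlying points are incomparable, then $i_j=0$. If $\xi_{j-1}\preceq\xi_j$, then $k_j\ge0$, and $i_j(w)$ is the Lebesgue measure of $\{\theta:(w,\theta)\in[\xi_{j-1},\xi_j]\}$. In either case $Pk_j\ge0$ and $i_j\ge0$.

Suppose that $Pi_j\le\wp\eta/4$ for some $j$. Then $Pk_j\ge\wp\eta/4$, and (B.3) gives
$$
\mathbb P_n(g_{\xi_3}-g_{\xi_0})\ge\mathbb P_n(k_1+k_2+k_3)\ge\wp\eta/4-12W .
$$
In the remaining case, $\xi_0\preceq\xi_1\preceq\xi_2\preceq\xi_3$ and each of the three intervals has $\bar P$-measure above $\wp\eta/4$. The same decomposition applied to $(\xi_0,\xi_3)$, together with Proposition 3, gives
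$$
\mathbb P_n(g_{\xi_3}-g_{\xi_0})\ge\bar{\mathbb P}_n[\xi_0,\xi_3]\ge\wp\eta/8-12\log n/n .
$$
Combining either bound with (B.7) and absorbing $C\rho\Delta$ proves (B.6). ∎

The lower bounds use Le Cam's testing argument (see [11, Chapter 2]) in the following form. Suppose that the targets under $P_1,\dots,P_N$ are each at distance at least $2s$ from the target under $P_0$, and that
$$
\chi^2\Big(N^{-1}\sum_{j=1}^NP_j^n,\ P_0^n\Big)\le1.\tag{B.8}
$$
Then every estimator errs by at least $s$, with probability at least $1/4$, under one of these distributions. Indeed, the total variation distance is at most $1/2$, and we apply this to the event that the estimator is at distance less than $s$ from the target under $P_0$.

**Proof of Theorem 3.** Let $\beta=\alpha+1-\gamma-\kappa$ and $\rho=\rho_n^*$, and let $a>0$ be a small constant.

If $\beta<1$, take $[0,1]$ with its natural order and the densities $1\pm an^{-1/2}(2w-1)$. Here $p=\hat p=1$, and E.2–E.5 hold. The two $\tau$-quantiles differ by order $n^{-1/2}$, and (B.8) holds. From now on let $\beta\ge1$, so that $\rho^\beta=n^{-1/2}$.

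*Step 1. The order.* Let $q$ be the continuous function on $J$ that has $q(\tau)=1/8$, slope $-\rho^{\gamma-1}$ on $[\tau-\rho,\tau+\rho]$, and slope zero elsewhere. Then $|q(s)-q(t)|\le2|s-t|^\gamma$, and $1/10\le q\le1/6$ for large $n$. Put
$$
y(t)=(\rho-|t-\tau|)_+,\qquad\mu=\tau_0\rho^{2\kappa}/10 .
$$
The space consists of three antichains. The bottom layer is $[0,3/4)$ and the top layer is $[3/4,1]$. The middle layer is the planar set $\{(t,y):t\in J,\ y\in\{0,y(t)\}\}$. Every bottom point precedes every top point. The middle point $(t,y)$ lies strictly above exactly the points of
$$
[0,\ tq(t)-\mu y/\rho]\ \cup\ [1/4,\ 1/4+\mu y/\rho],
$$
and strictly below exactly those of $[3/4,\ 3/4+(1-t)q(t)]$.

Place $[0,1]$ in the plane at distance greater than 1 from the middle layer, and use the Euclidean metric. To obtain one space for all $n$, take the union of widely separated, mutually incomparable copies, one for each large $n$. Points of the other copies have $p=\hat p=0$ and play no role.

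*Step 2. The distributions.* Let $\vartheta=a/\sqrt{n\mu}=o(1)$. Let $P_n^\pm$ have density $1\pm\vartheta$ on $[1/4,1/4+\mu]$, density $1\mp\vartheta$ on $[1/2,1/2+\mu]$, and density 1 elsewhere on $[0,1]$. Their $\chi^2$-divergence is $O(a^2/n)$, so (B.8) holds for small $a$. Set
$$
\eta=\mu\vartheta\asymp a\rho^{\alpha+1-\gamma}\le a\rho .
$$
Bottom and top points have indices 0 and 1. The point $(t,0)$ has index $t$ and $p=q(t)$. The point $(t,y(t))$ has $p=q(t)\pm\eta y(t)/\rho$ and index
$$
\sigma(t)=t\pm\frac{(1-t)\eta y(t)/\rho}{q(t)\pm\eta y(t)/\rho}.
$$
The function $\sigma(t)-t$ has Lipschitz constant $O(a)$. So $\sigma$ is an increasing bi-Lipschitz bijection of $J$ that fixes every point outside $(\tau-\rho,\tau+\rho)$.

*Step 3. The conditions.* The surface $\mathcal Q(\sigma(t))$ consists of $(t,y(t))$ and $(\sigma(t),0)$, which are at distance at most $2y(t)$. Their probabilities of comparison differ by
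$$
\rho^{\gamma-1}\{\sigma(t)-t\}\pm\eta y(t)/\rho .
$$
This has sign $\pm$, and its modulus is at least a constant times
$$
\rho^{\gamma-2}\eta\,y(t)\asymp a\rho^{\alpha-1}y(t)\ge a\,y(t)^\alpha .
$$
This proves E.3. It also shows that $x_s=(s,0)$ under $P_n^-$ and $x_{\sigma(t)}=(t,y(t))$ under $P_n^+$, from which E.4 follows.

On the support, each set in E.2 is a union of at most three intervals, so E.2 holds with $v=1$. When a middle point moves by at most $r\le1$, each endpoint moves by at most
$$
Cr^\gamma+\mu(1\wedge r/\rho)\le Cr^{2\kappa}.
$$
By symmetrization and Lévy's inequality, the expected supremum of $|\mathbb P_n-P|$ over intervals with one fixed endpoint and length at most $\ell$ is $O(\sqrt{\ell/n})$. This proves E.5.

Finally, $|\sigma^{-1}(\tau)-\tau|\le Ca\rho$. For small $a$, the two $\tau$-partial quantile points are therefore at least $\rho/2$ apart. ∎

## Appendix C: Section 4 proofs

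**Proof of Lemma 1.** Continuity of $F$ excludes point masses, so $p=F+G$. We first show, using only continuity of $F$ and $G$, that
$$
p_t=\max_x\ \frac{F(x)}t\wedge\frac{G(x)}{1-t}.\tag{C.1}
$$
On $\mathcal Q(t)$ the function being maximized equals $p$. For any $x$ where it is positive, $(1-t)F-tG$ increases continuously from $-t$ to $1-t$ along the line $x+\mathbb Re$, so it vanishes at some point $y$. If $y\succeq x$, then $p(y)=F(y)/t\ge F(x)/t$. If $y\preceq x$, then $p(y)\ge G(x)/(1-t)$. This proves (C.1), which shows that $p_t$ is $\tau_0^{-2}$-Lipschitz.

With probability tending to one, $\mathbb P_n(\|X\|>L)<b$. Then, for every central $x$, both $x^\downarrow$ and $x^\uparrow$ meet the ball of radius $L$. So all central points lie in the bounded set $\{-Le\preceq x\preceq Le\}$.

If $\|y-x\|\le r$, then $x-re\preceq y\preceq x+re$. As $y$ ranges over a ball of radius $r$, each of the sets $y^\downarrow$, $y^\uparrow$ and $\mathcal C(y)$ therefore stays within a single bracket of probability at most $Cr$. Over a bounded set of points, the $L_2(P)$ bracketing numbers thus satisfy $N_{[\,]}(\varepsilon)\le(C/\varepsilon^2)^d$.

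We apply [13, Lemma 3.4.2]. For a class with $|f|\le1$ and $Pf^2<s^2$, it states that
$$
\sqrt n\,E\sup_f|(\mathbb P_n-P)f|\lesssim\mathcal J+\frac{\mathcal J^2}{s^2\sqrt n},\qquad\mathcal J=\int_0^s\sqrt{1+\log N_{[\,]}(\varepsilon)}\,d\varepsilon .
$$
Taking $s$ constant gives E.2. For the differences in E.5, we have $s=C\sqrt r$ and $\mathcal J\lesssim\sqrt{r\log(2/r)}$. With a single center, $N_{[\,]}(\varepsilon)\le(Cr/\varepsilon^2)^d$ for $\varepsilon\le s$, so $\mathcal J\lesssim\sqrt r$. ∎

**Proof of Lemma 2.** The logarithm of the function in (C.1) is $\mu$-strongly concave on $I$. Hence $x_t$ is unique, and
$$
\log p_t-\log p(x)\ge\mu\|x-x_t\|^2/2\qquad\text{for }x\in\mathcal Q(t)\cap I.
$$
For $x\in\mathcal Q(t)\setminus I$ we have $p(x)\le b/\tau_0=\wp/2$. This proves E.3.

Let $H=\log(F/G)$ and $\ell(t)=\log\{t/(1-t)\}$. The point $x_t$ is interior to $I$ and maximizes $\log G$ subject to $H=\ell(t)$. Thus
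$$
\nabla\log G(x_t)+w_t\nabla H(x_t)=0,\qquad H(x_t)=\ell(t),\tag{C.2}
$$
where $w_t=-\partial_e\log G(x_t)/\partial_eH(x_t)\in[0,1]$. This formula gives $|w_t-w_s|\le C\|x_t-x_s\|$.

The function $\log G+w_tH$ is $\mu$-strongly concave and is maximized at $x_t$. Adding the resulting inequalities for $t$ and $s$ gives
$$
\mu\|x_t-x_s\|^2\le(w_t-w_s)\{\ell(t)-\ell(s)\}\le C\|x_t-x_s\|\,|t-s| .
$$
Together with (C.1), this proves E.4′. The Jacobian of (C.2) in $(x,w)$ is a negative definite matrix bordered by $\nabla H\ne0$. It is nonsingular, so $x_t$ is $C^1$ by the implicit function theorem. ∎

**Proof of Theorem 4.** We perturb a fixed density by small bumps, as in lower bounds for the mode [6]. Here each bump is spread along a piece of the boundary of a cone.

*Step 1. The Gaussian distribution.* Let $P_0$ be standard Gaussian, with density $\varphi$ and associated functions $F_0,G_0$. Differentiation gives
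$$
\nabla^2\log F_0(x)=\operatorname{Cov}(X\mid X\preceq x)-\mathrm{Id}.
$$
We check that this is negative definite. For a unit vector $u$, the conditional law of $\langle u,X\rangle$ has a bounded density relative to $N(0,1)$, which is log-concave by Prékopa's theorem [9]. Since $K$ contains no line, this relative density tends to zero at $+\infty$ or at $-\infty$. The law is therefore not a translate of $N(0,1)$.

By Caffarelli's contraction theorem [3], a law with a log-concave density relative to $N(0,1)$ is the image of $N(0,1)$ under a nondecreasing 1-Lipschitz map $S$. Here $S$ is not a translation. For independent standard normals $Y,Y'$, the conditional variance is thus $E\{S(Y)-S(Y')\}^2/2<1$.

The same argument applies to $G_0$. Monotonicity and strict log-concavity then give
$$
\partial_kF_0>0>\partial_kG_0\qquad\text{for }k\in K\setminus\{0\}.\tag{C.3}
$$
Take $\wp=P_0(K)/2$, and let $I$ be a closed ball containing $\{F_0\wedge G_0\ge b/2\}$. By (C.1) and compactness, Lemma 2 applies with common constants to every distribution whose $F,G$ are close enough to $F_0,G_0$ in $C^2(\mathbb R^d)$. Below, $x_t$ denotes the partial quantile point of $P_0$.

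*Step 2. A moving piece of the boundary.* Let $\pi(y)=\min\{s:y\preceq se\}$. This function is convex and 1-Lipschitz, it satisfies $\pi(y+se)=\pi(y)+s$, and $-K=\{\pi\le0\}$. Let $\nu$ be the outer unit normal and $\sigma$ the surface measure on $\partial(-K)$. For smooth, rapidly decreasing $f$, the divergence theorem gives
$$
\nabla_x\int_{x-K}f=\int_{\partial(-K)}f(x+y)\nu(y)\,d\sigma(y),\tag{C.4}
$$
and similarly for $x+K$.

Fix $\tau\in\mathcal U$, interior to $\mathcal U$ for the first assertion. By (C.2) and (C.3), $\nabla H(x_\tau)$ is a positive multiple of $\nabla F_0(x_\tau)$. Differentiating $H(x_t)=\ell(t)$ gives $\langle\nabla F_0(x_\tau),\dot x_\tau\rangle>0$. By (C.4), there is a point $y_0\in\partial(-K)\setminus\{0\}$ at which $\pi$ is differentiable and $\langle\nu(y_0),\dot x_\tau\rangle>0$. The normal $\nu(y_0)$ is orthogonal to $y_0$, whereas $\nabla G_0(x_\tau)$ is not, by (C.3). These two vectors are therefore not parallel.

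The subdifferential of $\pi$ is continuous at $y_0$. Hence there are a ball $B$ about $y_0$ disjoint from $K$, an interval $\mathcal U_0$ about $\tau$, and $c_1>0$ such that, for $t\in\mathcal U_0$,
$$
\langle\varsigma,\dot x_t\rangle\ge c_1,\qquad\|\bar\nu\wedge\nabla G_0(x_t)\|\ge c_1.\tag{C.5}
$$
Here $\varsigma$ is any subgradient of $\pi$ on $B$, $\bar\nu$ is any average of normals on $B\cap\partial(-K)$, and $\wedge$ between vectors denotes the exterior product.

*Step 3. The perturbations.* Let $h=h_n\to0$, and let $\pi_h$ be a mollification of $\pi$ at radius $h/2$. It is smooth and 1-Lipschitz, with $|\pi_h-\pi|\le h/2$ and $\pi_h(y+se)=\pi_h(y)+s$.

Let $\psi$ be smooth and supported in $[-1,1]$, with $\psi=1$ on $[-1/2,1/2]$ and $\int\psi=0$. Let $\omega\ge0$ be smooth, invariant under translation along $e$, positive on the line $x_\tau+y_0+\mathbb Re$, and supported in a thin cylinder about that line. For indices $t_1,\dots,t_N\in\mathcal U_0\cap\mathcal U$ spaced at least $4h/c_1$ apart, define
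$$
\psi_j(y)=ah\,\psi\big(\pi_h(y-x_{t_j})/h\big)\,\omega(y).
$$
Choose the cylinder and $\mathcal U_0$ small enough, independently of $n$. Then, for large $n$, we have $y-x_t\in B$ whenever $y\in\operatorname{supp}\psi_j$ and $t\in\mathcal U_0$. For such $y$, (C.5) shows that $t\mapsto\pi(y-x_t)$ decreases at speed at least $c_1$. Since $|\pi(y-x_{t_j})|\le3h/2$ on $\operatorname{supp}\psi_j$, the supports are disjoint.

Integrating along lines parallel to $e$ shows that $\int\psi_j=0$ and that the support has volume $O(h)$. Moreover,
$$
|\psi_j|\le Cah,\qquad\|\nabla\psi_j\|\le Ca,\qquad\int\psi_j^2/\varphi\le Ca^2h^3 .
$$
Let $P_j$ have density $\varphi+\psi_j$. A convex surface has bounded area within a ball of bounded radius. So (C.4), applied to $\psi_j$ and its partial derivatives, shows that $F_j-F_0$ and $G_j-G_0$ are $O(a)$ in $C^2(\mathbb R^d)$. For small $a$, Step 1 places $P_j$ in the required class.

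*Step 4. Separation.* At $x=x_{t_j}$ we have $\nabla G_j=\nabla G_0$, because $B\cap K=\varnothing$. Also
$$
\nabla F_j(x)-\nabla F_0(x)=ah\int_{\partial(-K)}\omega(x+y)\nu(y)\,d\sigma(y).
$$
The integral of $\omega(x+\cdot)$ over this surface is bounded below, since the surface meets every line parallel to $e$.

By (C.2), $\nabla F\wedge\nabla G$ vanishes at the partial quantile points of the corresponding distribution. Applying this to $P_0$ and using (C.5), we get $\|(\nabla F_j\wedge\nabla G_j)(x_{t_j})\|\gtrsim ah$. The function $\nabla F_j\wedge\nabla G_j$ is uniformly Lipschitz and vanishes at the $t_j$-partial quantile point of $P_j$. That point is therefore at distance at least a constant times $ah$ from $x_{t_j}$.

*Step 5. Conclusion.* Because the supports are disjoint, the divergence in (B.8) equals
$$
\frac1{N^2}\sum_{j,k}\Big(1+\int\frac{\psi_j\psi_k}\varphi\Big)^n-1\le\frac{e^{Ca^2nh^3}-1}N .
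$$
For the uniform bound, take $h=(\log n/n)^{1/3}$ and $N\asymp1/h$. For the pointwise bound, take $h=n^{-1/3}$, $N=1$ and $t_1=\tau$. In both cases (B.8) holds for small $a$ and large $n$. ∎

**Proof of Theorem 5.** We absorb the constraint into the criterion, in the spirit of the treatment of the shorth in [7]. Let $x$ denote either estimator, and choose $\xi$ over $x$ with $|\mathbb P_ng_\xi|=V:=\hat V_\tau(x)$. Then $V\lesssim_Pn^{-1/2}$, by Step 1 of the proof of Theorem 1 or by feasibility. By Corollary 1, $\hat u=n^{1/3}(x-x_\tau)$ is bounded in probability.

*Step 1. The local process.* Let $h=(1-\tau)F-\tau G$, so that $\partial_eh(x_\tau)>0$. The point $x_\tau$ maximizes $F+G$ on $\{h=0\}$. Hence $\nabla F$, $\nabla G$ and $\nabla h$ are parallel there, and $a_1\nabla F+a_2\nabla G=0$. Since $|h(x)|\lesssim_Pn^{-1/2}$, the distance from $\hat u$ to $T$ is $o_P(1)$.

Define $M_n(u)=n^{2/3}\mathbb P_n(m_{x_\tau+n^{-1/3}u}-m_{x_\tau})$. Its mean converges locally uniformly to $-\langle u,Au\rangle/2$.

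For $u$ in a ball, consider the functions $n^{1/6}(m_{x_\tau+n^{-1/3}u}-m_{x_\tau})$. The brackets in the proof of Lemma 1 show that they have an envelope of size $O(n^{1/6})$ with bounded second moment. They also show that the squared $L_2$ increments are $O(\|u-u'\|)$ and the bracketing numbers are $O(\varepsilon^{-2d})$. The covariances converge by assumption. The bracketing central limit theorem for changing classes [12, Theorem 19.28] gives
$$
M_n\rightsquigarrow M,\qquad M(u)=Z(u)-\langle u,Au\rangle/2,
$$
in the sense of uniform convergence on compact sets.

*Step 2. Competitors.* Fix $u\in T$, and let $y_s=x_\tau+n^{-1/3}u+se$. The step function $s\mapsto\mathbb P_ng_{(y_s,1)}$ is nondecreasing. Each observation contributes a total increase of $1/n$, at locations whose distributions are continuous. Almost surely, therefore, all jumps are at most $1/n$. At $s=\pm n^{-2/5}$ the function equals $\pm n^{-2/5}\{\partial_eh(x_\tau)+o_P(1)\}$.

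With probability tending to one, it thus takes a value in the closed interval of length $1/n$ that starts at $\mathbb P_ng_\xi$ and extends toward zero. This gives a point $y=y_s$ with $|s|\le n^{-2/5}$ such that
$$
|\mathbb P_ng_{(y,1)}-\mathbb P_ng_\xi|\le1/n,\qquad\hat V_\tau(y)\le V\vee n^{-1}.
$$
For either estimator, optimality gives $\hat p(x)\ge\hat p(y)-1/n$. Since the observations are distinct, we have, uniformly in $(z,\theta)$,
$$
\mathbb P_nm_z=\{a_1\tau+a_2(1-\tau)\}\hat p(z)+(a_1-a_2)\mathbb P_ng_{(z,\theta)}+O(1/n).
$$
Consequently
$$
M_n(\hat u)\ge M_n(u+n^{1/3}se)-O(n^{-1/3})=M_n(u)-o_P(1).
$$

*Step 3. Conclusion.* Let $(u^*,M)$ be any subsequential weak limit of $(\hat u,M_n)$. Then $u^*\in T$, and $M(u^*)\ge M(u)$ for all $u$ in a countable dense subset of $T$. By continuity, $u^*$ maximizes $M$ on $T$. A continuous Gaussian process on $T$ whose increments have positive variance has almost surely at most one maximizer [7, Lemma 2.6]. This identifies the limit. ∎
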